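\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assu}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Exact Order of the Lasso's Smoothed Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularization path of the Lasso with $n$ observations and $d\le n$ variables can have exponentially many linear segments. Li and Singer proved that Gaussian noise of size $\sigma$ in the data matrix reduces this number to $O(n^{1.1}(d/\delta\sigma)^6)$ with probability $1-\delta$. Sharma recently bounded its expectation by $\tilde O(nd^{5/2}/\sigma^2)$.

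We show that in the same model the largest expected number of segments has exact order
$\frac{\sqrt{nd}}{\sigma}\log(2\min\{d,1/\sigma\})$.
The upper bound holds whenever $n\ge2d$ or $\sigma\le d^{-5}$, and otherwise holds up to a factor $\sqrt{n/(n-d+1)}$. The lower bound holds whenever $\log(n/d\sigma)$ is at most a small power of $\min\{d,1/\sigma\}$. Thus the three exponents are optimal and the logarithm is necessary.
\end{abstract}

\section{Introduction}
The Lasso~\cite{tib} fits a linear model by least squares with a $1$-norm penalty. Its solution is piecewise linear in the weight of the penalty, and homotopy methods~\cite{lars,opt} compute it one segment at a time. On real data the number of segments is usually close to the number of variables~\cite{rz}. In the worst case it is $(3^d+1)/2$, as shown by Mairal and Yu~\cite{my}.

Li and Singer~\cite{ls} explained this contrast through smoothed analysis~\cite{st}. In their model the $n\times d$ data matrix is an arbitrary matrix of spectral norm at most one, plus independent Gaussian entries of variance $\sigma^2/n$. They proved that the path has $O(n^{1.1}(d/\delta\sigma)^6)$ segments with probability $1-\delta$. The best bound we know of is due to Sharma~\cite[Theorem 5.9]{sh}, who counted the entries of coordinates into the support and obtained $O(nd^{5/2}\sigma^{-2}(1+\log(nd/\sigma)))$ in expectation. That paper leaves open the optimal rate, and whether its factor $n$ is needed. We know of no earlier superlinear lower bound in this model.

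We determine the rate up to a constant factor. With the conditions on the parameters deferred to Section~\ref{sec:pre}, the result is the following.
\begin{center}
\fbox{\parbox{0.86\textwidth}{
For every hidden matrix and every target vector, the expected number of linear segments after smoothing is at most a constant times
$$\frac{\sqrt{nd}}{\sigma}\,\log\big(2\min\{d,1/\sigma\}\big).$$
Some hidden matrix and target vector attain this order.}}
\end{center}
When $n\asymp d$, smoothing therefore makes the path nearly linear in the dimension, with a factor $1/\sigma$ that cannot be avoided. Our upper bound improves on those of~\cite{ls,sh} for all $n\ge d$ and $\sigma\le1$, including the cases in which we do not show it to be sharp.

The upper bound starts from an idea of~\cite{ls}: a residual computed without some columns is independent of their noise. As in~\cite{sh}, we count events coordinate by coordinate, and we do so with Rice's formula~\cite{aw}. The new steps are a comparison that lets all columns share one spectral norm bound, and a change of measure that controls the end of the path. The lower bound iterates a folding map. This device goes back to the polyhedral approximations of Ben-Tal and Nemirovski~\cite{bn}, and Huiberts, Lee and Zhang~\cite{hlz} used it for a smoothed lower bound on the simplex method with noise exponent $1/2$. Our folds drive a point around a random polytope in $\R^m$, where it meets $m^{3/2}$ faces per pass. The exponent $3/2$ is familiar from Borgwardt's average case analysis~\cite{bo}; we prove the version that we need. Regularization paths that zigzag at every scale, the source of our logarithm, also appear in~\cite{bp}.

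\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $X_j$ for column $j$ of $X$, and $X_{-j}$ for the other columns. Positive parts and inequalities between vectors are coordinatewise. The symbols $c,C,\lesssim,\asymp$ refer to positive absolute constants unless stated otherwise. The Lasso solution is
$$w[\lambda]=\arg\min_{w\in\R^d}\ \tfrac12\|Xw-y\|^2+\lambda\|w\|_1,\qquad\lambda>0 .$$
The number of its linear segments is $|\cP|$, and the points where two segments meet are \emph{kinks}. Rescaling $X$ or $y$ does not change $|\cP|$. We take $\|y\|=1$, except in the construction for the lower bound. It is convenient to use the variables
$$t=1/\lambda,\qquad\beta(t)=t\,w[1/t],\qquad\theta(t)=ty-X\beta(t),\qquad z(t)=X^\top\theta(t).$$
The next lemma restates the optimality conditions and their explicit solution, see~\cite{my}.

\begin{lem}\label{lem:kkt}
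Let $X$ have least singular value $\alpha>0$. Then $\beta(t)$ is the unique vector with $z(t)\in\partial\|\beta(t)\|_1$. It is continuous and has finitely many affine pieces. On a piece with support $S$ and signs $s$,
$$\theta=t\Pi y+v,\qquad v=X_S(X_S^\top X_S)^{-1}s,\qquad \frac{d}{dt}\|w[1/t]\|_1=\frac{\|v\|^2}{t^2},$$
where $\Pi$ is the orthogonal projection onto $\ker X_S^\top$. Moreover $0<\|\theta\|\le t$ and $\|v\|\le\min\{\|\theta\|,\sqrt d/\alpha\}$.
\end{lem}

\begin{assu}[Smoothness~\cite{ls}]\label{ass}
$X=H+G\in\R^{n\times d}$, where $n\ge d$, the matrix $H$ is fixed with $\|H\|\le1$, and $G$ has independent $N(0,\sigma^2/n)$ entries with $0<\sigma\le1$.
\end{assu}
Throughout, we put
$$\tau=\frac\sigma{\sqrt n},\qquad\kappa=\frac n{n-d+1}\in[1,d],\qquad\Gamma=1+\|X\| .$$

We use two known facts about Gaussian matrices. First~\cite[Chapter 4]{ve}, an $N\times d$ standard Gaussian matrix $Y$ satisfies $\|Y\|\lesssim\sqrt N+\sqrt d$ and $\|Y^\top Y-NI\|\lesssim\sqrt{Nd}+d$ with probability $1-O(e^{-d})$. Also $\Pr[\|Y\|>\sqrt N+\sqrt d+x]\le e^{-x^2/2}$, so every fixed moment of $\Gamma$ is bounded. The second fact is the following.

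\begin{lem}[Kashin; Garnaev and Gluskin~\cite{ka,gg}]\label{lem:kashin}
With probability $1-o(1)$ as $m\to\infty$, every vector $\mu$ in the kernel of an $(m-1)\times100m$ standard Gaussian matrix satisfies $\|\mu\|\le C\|\mu\|_1/\sqrt m$.
\end{lem}

Our main results are the next two theorems.

\begin{thm}[Upper bound]\label{thm:up}
Under Assumption~\ref{ass}, for every $y$,
$$\E|\cP|\lesssim\sqrt\kappa\,\frac{\sqrt{nd}}\sigma\,\log\big(2\min\{d,\kappa/\sigma\}\big).$$
If $\sigma\le d^{-5}$, then $\kappa$ can be replaced by $1$. By Markov's inequality, $|\cP|$ is at most $1/\delta$ times these bounds with probability at least $1-\delta$.
\end{thm}

\begin{thm}[Lower bound]\label{thm:low}
There is an absolute constant $c_0>0$, and for every $K\ge1$ there is $c_K>0$, with the following property. If $n\ge d$, $0<\sigma\le1$ and
\begin{equation}\label{eq:range}
\log\frac n{d\sigma}\le K\min\{d,1/\sigma\}^{c_0},
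\end{equation}
then for some $H$ as in Assumption~\ref{ass} and some $y$, with probability at least $c$,
$$|\cP|\ge c_K\frac{\sqrt{nd}}\sigma\,\log\big(2\min\{d,1/\sigma\}\big).$$
\end{thm}

Since $\kappa\le2$ for $n\ge2d$, the theorems match under \eqref{eq:range} whenever $n\ge2d$ or $\sigma\le d^{-5}$. Some restriction like \eqref{eq:range} is necessary, because $|\cP|\le3^d$. For any fixed $a\ge1$ and a suitable $K$, it covers all $n\le d^a$ with $d^{-a}\le\sigma\le d^{-1/a}$, and all $n\le ad$ with $d^{-a}\le\sigma\le1$.

\section{Main Lemmas}
A superscript $j$ marks a quantity computed with column $j$ deleted. Let $Z_j(t)=X_j^\top\theta^j(t)$. Given $X_{-j}$, this variable is Gaussian with standard deviation $\tau\|\theta^j\|$. Call its density $\pi_j$.

\begin{defn}[Crossing rate]
For fixed $t$ and a nonnegative function $F$ of $X$, let
$$\E_j[F]=\sum_{s=\pm1}\E\Big[\pi_j(s)\,\E[F\mid X_{-j},Z_j=s]\Big].$$
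The crossing rate is $\cR(t)=\sum_j\E_j[V_j]$, where $V_j=|X_j^\top\Pi^j\theta^j|$.
\end{defn}

\begin{lem}[Counting kinks]\label{lem:rice}
The kinks are the boundary points of the sets $\{t:\beta_j(t)=0\}$. Almost surely, no two of these sets share a boundary point. Moreover $\E|\cP|\le1+\int_0^\infty\cR(t)\,dt/t$.
\end{lem}

\begin{lem}[Rate bounds]\label{lem:rate}
Under Assumption~\ref{ass}:
\begin{enumerate}
\item[(a)] $\cR(t)\lesssim\frac{\sqrt d}\tau\min\{1,t/\sqrt d\}^{1/2}$ for $t\le1/\tau$;
\item[(b)] $\cR(t)\lesssim\frac{\sqrt{\kappa d}}\tau\min\{1,\kappa^2\sqrt d/(\sigma^2t)\}^{1/2}$ for all $t$, if $n\ge d+8$;
\item[(c)] $\cR(t)\lesssim d/\tau$ for all $t$;
\item[(d)] $\int_{d^5}^\infty\cR(t)\,dt/t\lesssim\sqrt d/\tau$.
\end{enumerate}
\end{lem}

The lower bound is built from blocks whose size is proportional to a free parameter $m$.

\begin{lem}[Hard instances]\label{lem:hard}
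There is an absolute constant $D\ge1$ such that the following holds for all large $m$. If
$$104m\le d\le n,\qquad\sigma\le m^{-2D},\qquad\log_2\frac n{d\sigma}\le m^{0.01},$$
then there are $H$ with $\|H\|\le C$ and $y$ such that $\Pr\big[|\cP|\ge c\,\tau^{-1}\sqrt d\log m\big]\ge c$.
\end{lem}

Sections~\ref{sec:rate} and~\ref{sec:end} prove Lemmas~\ref{lem:rice} and~\ref{lem:rate}. Sections~\ref{sec:fold} to~\ref{sec:couple} prove Lemma~\ref{lem:hard}. Section~\ref{sec:final} deduces the theorems.

\section{Proof sketch}
\subsection*{Why $\sqrt{nd}/\sigma$?}
A kink occurs when $Z_j$ crosses $\pm1$. The noise spreads $Z_j$ over a length $\tau\|\theta\|$, and $Z_j$ moves at speed $V_j$ per unit of $\log t$. For inactive columns these speeds are coordinates of the single vector $X^\top\Pi\theta$, so they sum to $O(\sqrt d\,\|\theta\|)$. This gives $\sqrt d/\tau=\sqrt{nd}/\sigma$ kinks each time $t$ doubles. The remaining work is to show that only $O(\log\min\{d,1/\sigma\})$ doublings matter.

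\subsection*{How can every scale contribute?}
The vector $\theta(t)$ is the projection of $ty$ onto a polyhedron, so we design a system of linear inequalities. A \emph{clock} makes one ratio of coordinates swing back and forth about $\log m$ times. A chain of $k$ \emph{folds} turns each swing into $2^k$ smaller ones. If $\eps$ is the noise felt by one block, we can take $2^{-k}\asymp m\eps$. Each small swing pushes a point around a random polytope, the \emph{load}, and produces $m^{3/2}$ kinks. A block thus has $\sqrt m\log m/\eps$ kinks. We use about $d/m$ blocks, for which $\eps\asymp\tau\sqrt{d/m}$.

\section{Bounding the crossing rate}\label{sec:rate}
\begin{proof}[Proof of Lemma~\ref{lem:rice}]
The path is affine wherever its sign vector is constant. Conversely, $\beta_j$ cannot pass linearly through zero, since $z_j$ is continuous. This identifies the kinks.

By Lemma~\ref{lem:kkt}, $\beta_j=0$ if and only if $|Z_j|\le1$, and then $\theta=\theta^j$. So $|Z_j|=1$ at every boundary point. Given $X_{-j}$, the process $Z_j$ is Gaussian and piecewise affine, has positive variance, and satisfies $|tZ_j'|=V_j$. Rice's formula, which on an affine piece is a change of variables, shows that $|Z_j|=1$ has $\int\E_j[V_j]\,dt/t$ solutions in expectation.

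If $|Z_i|=|Z_j|=1$ at some $t$, then $\theta$ equals the residual $\theta^{ij}$ computed without both columns, and $|X_i^\top\theta^{ij}|=|X_j^\top\theta^{ij}|=1$. Almost surely the equation for $i$ has finitely many solutions. They do not depend on $X_j$, so almost surely none solves the equation for $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}(a) and (b)]
Let $\nu=\tau\|\theta\|$, and let $g$ be the component of $v$ orthogonal to $\theta$. Then $\Pi\theta=(1-\|v\|^2/\|\theta\|^2)\theta-g$. Hence $V_j\le1+|X_j^\top g^j|$ when $|Z_j|=1$. Given $X_{-j}$, the variable $X_j^\top g^j$ is independent of $Z_j$.

Let $N_j=G_j^\top\theta^j/\nu^j$, which is standard Gaussian, and let $h=\min\{\nu^j,1\}/2$. Then
$$\pi_j(1)\le\int_{1-h}^1\Big(\frac{\pi_j}h+|\pi_j'|\Big)\le\frac1h\,\E\big[(1+|N_j|)\one\{\tfrac12\le Z_j<1\}\mid X_{-j}\big],$$
and similarly at $-1$. Let $\mathcal T=\{j:\frac12\le|Z_j|<1\}$. Deleting a column in $\mathcal T$ does not change the solution, so the superscripts can be dropped:
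$$\cR(t)\le2\,\E\Big[\frac1{\min\{\nu,1\}}\sum_{j\in\mathcal T}(1+|N_j|)(1+|X_j^\top g|)\Big].$$
By Cauchy--Schwarz, $\cR(t)\le2\sqrt{E_1E_2}$, where
$$E_1=\E\Big[\max\{\nu,1\}\sum_{j\in\mathcal T}(1+|N_j|)^2\Big],\qquad
E_2=\E\Big[\frac{\max\{\nu,1\}}{\nu^2}\sum_{j\in\mathcal T}(1+|X_j^\top g|)^2\Big].$$

Given $X_{-j}$, the event $j\in\mathcal T$ confines $N_j$ to an interval of length $2/\nu^j$. Thus $E_1\lesssim d$. Next let $U=\min\{\|\theta\|,\sqrt d/\alpha\}$. We have $\|g\|\le U$ and $|\mathcal T|\le\min\{d,4\|X^\top\theta\|^2\}\le4\Gamma^2U^2$. The sum in $E_2$ is therefore at most $10\Gamma^2U^2$, and
\begin{equation}\label{eq:E2}
E_2\lesssim\E\Big[\frac{\Gamma^2U^2(1+\nu)}{\nu^2}\Big]\le\frac1{\tau^2}\,\E\Big[\Gamma^2\frac U{\|\theta\|}(1+\tau U)\Big].
\end{equation}

If $t\le1/\tau$, then $\tau U\le\nu\le1$, so $E_2\lesssim\tau^{-2}$. In this case we also have
$E_1\lesssim\sum_j\Pr[j\in\mathcal T]^{1/2}\le(d\,\E|\mathcal T|)^{1/2}\lesssim t\sqrt d$.
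This proves (a).

For (b), let $k=n-d\ge8$. Let $X'$ be the $(n-1)\times d$ matrix obtained by projecting the columns onto $y^\perp$, and let $\alpha'\le\alpha$ be its least singular value. We bound $\alpha'$ by the method of~\cite{sst}. For a fixed unit vector $x$, the number $(x^\top(X'^\top X')^{-1}x)^{-1/2}$ is the distance from $X'x$ to $X'(x^\perp)$. It is the norm of a shifted Gaussian vector in dimension $k$, so it stochastically dominates $\tau\chi_k$. Averaging over a uniformly random $x$ gives, for $p=k/2$,
$$\E|x_1|^p\;\E\alpha'^{-p}\le\tau^{-p}\,\E\chi_k^{-p}\le\big(C/(\tau\sqrt k)\big)^p .$$
Since $(\E|x_1|^p)^{1/p}\gtrsim\sqrt{\min\{k,d\}/d}\ge\sqrt{k/n}$ and $p\ge4$, we get $(\E\alpha'^{-4})^{1/4}\lesssim\kappa/\sigma$.

Every $w$ satisfies $\|y-Xw\|\ge\max\{1-\Gamma\|w\|,\alpha'\|w\|\}\ge\alpha'/(2\Gamma)$. Hence
$$\frac U{\|\theta\|}\le\min\Big\{1,\frac{2\Gamma\sqrt d}{t\alpha'^2}\Big\},\qquad\tau U\le\frac\sigma{\alpha'} .$$
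H\"older's inequality in \eqref{eq:E2} now gives $E_2\lesssim\kappa\tau^{-2}\min\{1,\kappa^2\sqrt d/(\sigma^2t)\}$, which proves (b).
\end{proof}

\section{Bounding the end of the path}\label{sec:end}
We have $\|X_j\|\le1+\tau|N_j|+\|G_j^\perp\|$, where $G_j^\perp$ is the component of $G_j$ orthogonal to $\theta^j$. The standard Gaussian density times $1+|N_j|$ is bounded. Therefore, for every nonnegative function $F$ of $X_{-j}$,
\begin{equation}\label{eq:own}
\E_j\big[(1+\|X_j\|)\,\|\theta^j\|\,F\big]\lesssim\E F/\tau .
\end{equation}
Since $V_j\le\|X_j\|\|\theta^j\|$, this proves Lemma~\ref{lem:rate}(c). For large $t$ we also use the noise in the active columns.

\begin{lem}[Mixing two columns]\label{lem:mix}
For $i\ne j$ we have $\E_j\big[|\beta_i^j|\,\|\Pi^jX_j\|^2\big]\lesssim1/\tau$.
\end{lem}
\begin{proof}
Changing the sign of a column preserves Assumption~\ref{ass}. So it suffices to bound the part with $Z_j=1$ and $\beta^j_i>0$. For $0\le h\le1$, let $\Omega_h$ be the set of matrices whose solution at $t$ has $\beta_i>0$ and $\beta_j>h\beta_i$. Obtain $\tilde X$ from $X$ by replacing $X_i$ with $(X_i+hX_j)/(1+h)$. Then
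$$\beta_iX_i+\beta_jX_j=(1+h)\beta_i\tilde X_i+(\beta_j-h\beta_i)X_j .$$
Also, when $X_j^\top\theta=1$, the equations $X_i^\top\theta=1$ and $\tilde X_i^\top\theta=1$ are equivalent. By Lemma~\ref{lem:kkt}, $X\in\Omega_h$ if and only if $\tilde X\in\Omega_0$.

Given the other columns, $X_i$ and $\tilde X_i$ are Gaussian. By Pinsker's inequality their total variation distance is $O(h\|X_j-H_i\|/\tau+h\sqrt n)$. As $\sqrt n\le1/\tau$,
\begin{equation}\label{eq:tv}
\Pr[0<\beta_j\le h\beta_i]=\Pr[X\in\Omega_0]-\Pr[\tilde X\in\Omega_0]\lesssim h/\tau .
\end{equation}

Now fix $X_{-j}$ and the component of $X_j$ orthogonal to $\theta^j$. Almost surely, $|z^j|<1$ off the support $S$ of $\beta^j$. Suppose that $\beta_i^j>0$, and that $\Pi^jX_j\ne0$ at $Z_j=1$. For $Z_j=1+x$ with small $x>0$, the optimality conditions are solved by
$$\beta_j=x/\|\Pi^jX_j\|^2,\qquad\beta_S=\beta_S^j-\beta_j(X_S^\top X_S)^{-1}X_S^\top X_j .$$
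So as $h\to0$, the event in \eqref{eq:tv} contains an interval of values of $Z_j$ with left endpoint $1$ and length $(1-o(1))h\beta_i^j\|\Pi^jX_j\|^2$. Divide \eqref{eq:tv} by $h$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}(d)]
Fix $j$, omit the superscript $j$, and let $b=\|\theta\|+\|\beta\|_1$. Lemma~\ref{lem:mix} and \eqref{eq:own} give $\E_j[b\|\Pi X_j\|^2]\lesssim d/\tau$. When $|Z_j|=1$, we have both $V_j\le\|\Pi X_j\|\|\theta\|$ and $V_j\le1+\|X_j\|\|v\|$. Thus
$$V_j^3\le\big(b\|\Pi X_j\|^2\big)\cdot(1+\|X_j\|)\,\|\theta\|^2\,\frac{1+\|v\|}b .$$
H\"older's inequality with exponents $3$ and $3/2$, followed by \eqref{eq:own} and Jensen's inequality, gives
$$\E_j[V_j]\lesssim\frac{d^{1/3}}\tau\Big(\E\,\frac{1+\|v\|^2}{b^2}\Big)^{1/6}.$$
From $ty=\theta+X_{-j}\beta$ we get $t\le\Gamma b$. Together with $b\ge t\|w\|_1$, this gives $b\ge t(1+\|w\|_1)/(2\Gamma)$. By Lemma~\ref{lem:kkt}, for $T\ge1$,
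$$\int_T^{2T}\frac{1+\|v\|^2}{b^2}\,\frac{dt}t\le4\Gamma^2\Big(\frac1{T^2}+\frac1T\int_T^{2T}\frac{d\|w\|_1}{(1+\|w\|_1)^2}\Big)\le\frac{8\Gamma^2}T .$$
Applying Jensen's inequality in $t$ and summing over $j$, we get $\int_T^{2T}\cR(t)\,dt/t\lesssim d^{4/3}T^{-1/6}/\tau$. Now sum over $T=d^5,2d^5,4d^5,\dots$.
\end{proof}

\section{Folding}\label{sec:fold}
We turn to the lower bound. This section shows that two penalized inequalities compute the map $x\mapsto|x|-\ell$, even in the presence of errors. Fix $k\ge1$ and set
$$\eta=\frac1{100k},\quad\ell_i=(\tfrac12-2\eta)^i,\quad K_k=2,\quad K_{i-1}=(1+3\eta)(K_i+i^{-2}),\quad\gamma_i=(1+2\eta)(K_i+i^{-2})\ell_i .$$
For $i\le k$ we have $2\le K_i\le4$, $\;0.9\cdot2^{-i}\le\ell_i\le2^{-i}$ and $\gamma_i\le4\ell_i$. Call a pair of numbers $(x,F)$ \emph{$i$-regular} if $|F|\le K_i\max\{|x|,\ell_i\}$, and if $x\ge\ell_i$ implies $F\ge0$.

\begin{lem}[One fold]\label{lem:fold}
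Let $1\le i\le k$, $\;0<\rho\le\eta/8$ and $|e^+|,|e^-|,|e^0|\le\eta\ell_i$. Suppose that $(x_i,F_i)$ is $i$-regular and
\begin{equation}\label{eq:foldeq}
\rho\mu_i^\pm=(\pm x_{i-1}-x_i-\ell_i+e^\pm)_+,\qquad\mu_i^++\mu_i^-=\gamma_i+x_i/i^2+F_i+e^0 .
\end{equation}
Let $a=\max\{|x_{i-1}|,\ell_{i-1}\}$. Then $\mu_i^++\mu_i^-\le K_{i-1}a$, the pair $(x_{i-1},\mu_i^+-\mu_i^-)$ is $(i-1)$-regular, and
\begin{equation}\label{eq:fold}
\big|x_i-(|x_{i-1}|-\ell_i)\big|\le\eta a .
\end{equation}
\end{lem}
\begin{proof}
Write $\mu=\mu_i^++\mu_i^-$ and $K'=K_i+i^{-2}\in[2,4]$. If $\mu=0$, then $x_i\ge-(1+\eta)\ell_i$. Regularity then gives $x_i/i^2+F_i\ge-(1+\eta)K'\ell_i$, so $\mu\ge\eta(K'-1)\ell_i>0$, a contradiction. Hence $\mu>0$, and the equation for the larger of $\mu_i^\pm$ shows that the left side of \eqref{eq:fold} is at most $\eta\ell_i+\rho\mu$.

Since $a\ge2\ell_i$, it follows that $\max\{|x_i|,\ell_i\}\le a-\ell_i+\eta\ell_i+\rho\mu$. The second equation in \eqref{eq:foldeq} gives
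$$\mu\le K'(a+3\eta\ell_i+\rho\mu)+\eta\ell_i\le(1+2\eta)K'a+\eta\mu/2 .$$
Thus $\mu\le K_{i-1}a$. Then $\eta\ell_i+\rho\mu\le\eta a$, which is \eqref{eq:fold}. Finally, $x_{i-1}\ge\ell_{i-1}$ implies $\mu_i^+\ge\mu_i^-$.
\end{proof}

Suppose now that the $x_i$ are continuous functions of $t$ satisfying \eqref{eq:fold}. An \emph{$i$-sweep} is a closed interval with $x_i\ge(1-3\eta)\ell_i$ at one endpoint and $x_i\le-(1-3\eta)\ell_i$ at the other. By \eqref{eq:fold},
$$|x_{i-1}|\ge(1-3\eta)\ell_{i-1}\ \Rightarrow\ x_i\ge\ell_i,\qquad\quad x_{i-1}=0\ \Rightarrow\ x_i\le-(1-2.1\eta)\ell_i .$$
So a zero of $x_{i-1}$ splits any $(i-1)$-sweep into two $i$-sweeps, whose endpoint inequalities hold with margin $\eta\ell_i/2$. Inequality \eqref{eq:fold} also implies $x_i\ge-2\ell_i$.

\section{Sweeping a random polytope}
From now on $m$ is large, $o(1)$ refers to $m\to\infty$, and $r=m^{-100}$. Let $A$ be a $100m\times m$ matrix with independent $N(0,1/m)$ entries and rows $a_j$. Let $\chi\in\R^{100m}$ be independent of $A$, with independent $N(0,s^2)$ entries. Put $\mathcal K=\{u:Au+\chi\le\one\}$. A \emph{soft projection} of $f\in\R^m$ is a pair $(u,\mu)$ such that
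\begin{equation}\label{eq:soft}
u=f'-A^\top\mu,\qquad r\mu=(Au+\chi'-\one)_+
\end{equation}
for some $f',\chi'$ with $\|f'-f\|\le m^{-40}$ and $\|\chi'-\chi\|_\infty\le m^{-40}$. Its \emph{support} is the support of $\mu$.

\begin{lem}[Many faces]\label{lem:load}
There are absolute constants $s_1,c_1\in(0,1/3)$ with the following property. Fix $s_0>0$. Let $s_0\le s\le s_1$, and let $f_0\perp e_1$ have norm $R\in[\frac12c_1m^{3/2},3c_1m^{3/2}]$.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$, every soft projection of every $f$ with $\|f\|\le m^2$ has $\|u\|\le201\sqrt m$.
\item[(b)] Let $\mathcal N$ be the measure of the set of $\phi\in[R,2R]$ for which no soft projection of $f_0+\phi e_1$ has the same support as a soft projection of $f_0+(\phi+1)e_1$. Then $\E\mathcal N\ge c(s_0)\,m^{3/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Shape of $\mathcal K$.} For a unit vector $u$, the mean of $\sum_j(a_j^\top u)_+$ exceeds $39\sqrt m$. By symmetrization and contraction, its largest downward deviation over unit vectors has mean at most $2\E\|\sum_ja_j\|\le20\sqrt m$. That deviation is a $10$-Lipschitz function of the standardized entries. By Gaussian concentration, with probability $1-o(1)$,
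\begin{equation}\label{eq:shape}
\|A\|\le12,\qquad\|\chi\|\le11s\sqrt m,\qquad\sum_j(a_j^\top u)_+\ge\sqrt m\,\|u\|\quad\text{for all }u .
\end{equation}
Then $\mathcal K$ lies in the ball of radius $200\sqrt m$.

We claim that for a fixed unit vector $\omega$, with probability $1-o(1)$ there is $u_0$ with
\begin{equation}\label{eq:slater}
Au_0+\chi\le\tfrac12\one,\qquad\omega^\top u_0=c_2\sqrt m .
\end{equation}
By Farkas' lemma, it suffices that $\mu^\top(\chi+c_2\sqrt mA\omega)\le\frac12\|\mu\|_1$ whenever $\mu\ge0$ and $A^\top\mu$ is parallel to $\omega$. By Lemma~\ref{lem:kashin} the left side is at most $C(11s_1+12c_2)\|\mu\|_1$. So the claim holds for small absolute constants $s_1,c_2$. Let $\mathcal E$ be the event that \eqref{eq:shape} holds and some $u_0$ satisfies the inequality in \eqref{eq:slater}.

\emph{Soft and exact projections.} Assume $\mathcal E$ and $\|f\|\le m^2$. Let $u=f-A^\top\mu$ be the exact projection of $f$ onto $\mathcal K$. Almost surely the constraints are in general position, so $\mu$ is unique; call its support $S(f)$. Let $(u',\mu')$ be a soft projection. On its support $a_j^\top(u'-u_0)\ge1/4$, so
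$$\tfrac14\|\mu'\|_1\le(f'-u')^\top(u'-u_0)\le\tfrac14\|f'-u_0\|^2 .$$
Thus $\|\mu'\|_1\le2m^4$, and likewise $\|\mu\|_1\le2m^4$. We have $a_j^\top(u-u')\ge-2m^{-40}$ on the support of $\mu$, and $a_j^\top(u-u')\le m^{-40}$ on that of $\mu'$. Therefore
$$\|u-u'\|^2=(f-f')^\top(u-u')-(\mu-\mu')^\top A(u-u')\le m^{-40}\|u-u'\|+8m^{-36}.$$
So $\|u-u'\|\le m^{-17}$, which proves (a).

Let $u^j$ be the exact projection with constraint $j$ deleted. It is independent of $\chi_j$. For fixed $f$, with probability $1-o(1)$ we therefore have $|a_j^\top u^j+\chi_j-1|\ge m^{-2}$ for all $j$. In that case every soft projection has support $S(f)$. Indeed, if $j\notin S(f)$, then $u=u^j$ has slack at least $m^{-2}$ in constraint $j$, so $\mu_j'=0$. If $\mu_j'=0$, the estimate above applied without constraint $j$ gives $\|u'-u^j\|\le m^{-17}$. Then $u^j$ satisfies constraint $j$ strictly, so $j\notin S(f)$.

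To prove (b), it now suffices to show that
\begin{equation}\label{eq:goal}
\int_R^{2R}\Pr\big[\mathcal K\neq\emptyset,\ S(f_0+\phi e_1)\ne S(f_0+(\phi+1)e_1)\big]\,d\phi\ge c(s_0)R .
\end{equation}

\emph{The projection is often not a vertex.} Let $\mathcal V$ be the set of points that project onto vertices, and let $h$ be the support function of $\mathcal K$. Normal cones of distinct vertices have disjoint interiors. So the map $f\mapsto g=f-u$ is almost everywhere injective on $\mathcal V$ and preserves volume there. It satisfies $\|f\|\ge f^\top g/\|g\|=\|g\|+h(g/\|g\|)$. Integrating $\|f\|^{1-m}$ in polar coordinates, we get on $\mathcal E$, with $\omega$ uniform on the sphere,
$$\int_R^{3R}\Pr_\omega[\varrho\omega\in\mathcal V]\,d\varrho\le\int_{R/2}^{4R}\E_\omega\big(1+h(\omega)/\varrho\big)^{1-m}\,d\varrho .$$
Since $|h|\le200\sqrt m$, the power on the right is bounded by a constant depending on $c_1$. By \eqref{eq:slater}, it is at most $e^{-c_2/(13c_1)}$ outside an event of probability $o(1)$ in $(A,\chi,\omega)$. For small $c_1$, the expectation of the left side is therefore at most $R/4$. By rotation invariance, $\Pr[f\in\mathcal V]$ depends only on $\|f\|$. Substituting $\varrho=\sqrt{R^2+\phi^2}$ gives
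\begin{equation}\label{eq:vertex}
\int_R^{2R}\Pr[f_0+\phi e_1\in\mathcal V]\,d\phi\le R/2 .
\end{equation}

\emph{A unit step often leaves the face.} Fix $f=f_0+\phi e_1$. Suppose that $S=S(f)$ has fewer than $m$ elements and $\|u\|\le200\sqrt m$. Let $\Delta$ be the projection of $e_1$ onto the nonzero space $\{x:a_j^\top x=0,\ j\in S\}$. Apply to the rows of $A$ an independent uniform orthogonal map that fixes $f$. This preserves their law, $S$ and $\|u\|$. The component of $e_1$ orthogonal to $f$ has norm at least $1/\sqrt5$. So a unit vector of that space has, after the map, inner product at least $c/\sqrt m$ in absolute value with $e_1$, with probability at least $c$. Thus $\|\Delta\|\ge c/\sqrt m$ with conditional probability at least $c$. In that case let $\Delta'$ be $\Delta$ shortened to length $c/\sqrt m$.

If $S(f+e_1)=S$, then $f+e_1$ projects to $u+\Delta$, and so $u+\Delta'\in\mathcal K$. Condition on $S$ and on the constraints in $S$; they determine $u$ and $\Delta'$. The other constraints, at least $99m$ of them, are independent and conditioned only on holding at $u$. Before this conditioning, the pair
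$$\big(a_j^\top u+\chi_j,\ \sqrt m\,a_j^\top\Delta'/\|\Delta'\|\big)$$
is centered Gaussian, with covariance eigenvalues between $c(s_0)$ and $C$. Its density is thus at least $c(s_0)$ on $[0,1]\times[1,2]$. Hence each such constraint fails at $u+\Delta'$ with probability at least $c(s_0)/m$, and some constraint fails with probability at least $c(s_0)$. Together with \eqref{eq:vertex} and $\Pr[\mathcal E]=1-o(1)$, this proves \eqref{eq:goal}.
\end{proof}

\section{Building the hidden matrix}
Assume the hypotheses of Lemma~\ref{lem:hard}. We will fix, in this order, a small constant $c_3$ and large constants $\Theta$ and $D$. Set
$$B=\Big\lfloor\frac d{104m}\Big\rfloor,\qquad\eps=\tau\sqrt B\le\sigma,$$
so that $\tau\sqrt d\asymp\eps\sqrt m$. Define the integer $k$ by $10^4\Theta m\eps\le2^{-k}<2\cdot10^4\Theta m\eps$. Since $m\eps\ge\sigma d/n$, we have $k\le m^{0.01}$. We draw $A$ as in the previous section, independently of $G$. Deterministic estimates below assume $\|A\|\le12$.

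\paragraph{The clock.}
Let $L=\lfloor0.01\log_4m\rfloor$, $P_l=4^l\sqrt m$ and $t_l=P_lP_{l+1}$. We only consider times $t\in[t_0,t_L]\subseteq[4m,4m^{1.02}]$. For $a\in\{0,1\}$, define a concave piecewise linear function $\Phi_a$ on $\R$ with $\Phi_a(0)=0$. Its breakpoints are the $P_l$ with $0\le l\le L+1$ and $l\equiv a\pmod2$. Its slopes to the left and right of $P_l$ are $1/P_{l-1}$ and $1/P_{l+1}$. Each affine piece has slope at most $4/\sqrt m$ and intercept in $[0,C\log m]$.

Let $p_a^*$ minimize $\frac12p^2-t\Phi_a(p)$. For $t\in[t_{l-1},t_l]$ and $a\equiv l$, we have $p_a^*=P_l$ and $p_{1-a}^*=t/P_l$. Both lie in $[\frac12\sqrt t,2\sqrt t]$. At the times $t_l$, the ratio $p_0^*/p_1^*$ alternates between $1/4$ and $4$.

\paragraph{The inequalities.}
Let $\vt$ be a vector with coordinates $h_0,h_1,p_0,p_1,g_1,\dots,g_{k+1}$ and $\hat u\in\R^m$. Define the following linear functions of $\vt$, for $1\le i\le k$:
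$$q=c_3(p_0+p_1),\quad x_0=2c_3(p_0-p_1),\quad x_i=ig_i-i^2\gamma_iq,\quad\nu=\Theta\eps q,\quad u=\hat u+c_1m^{3/2}\nu e_2 .$$
Let $M^\top\vt\le b$ be the system
\begin{align*}
\text{(clock)}&& m^{-0.1}\big(h_a-\Lambda(p_a)\big)&\le0&&\text{for $a=0,1$ and each affine piece $\Lambda$ of $\Phi_a$},\\
\text{(folds)}&& m^{-0.6}(\pm x_{i-1}-x_i-\ell_iq)&\le0&&\text{for }1\le i\le k,\\
\text{(link)}&& m^{-0.6}(-x_k-g_{k+1}-\sqrt m\,u_1)&\le0,\\
\text{(load)}&& Au-\nu\one&\le0 .
\end{align*}
It has $J\le101m$ inequalities and at most $2m$ variables. Also $\|M\|\le13$ and $\|b\|_\infty=o(1)$, and $b$ vanishes outside the clock. Let $\hat y$ have ones in the coordinates $h_0,h_1$ and zeros elsewhere. Each block of the Lasso will satisfy the penalized system
\begin{equation}\label{eq:sys}
\vt=t\hat y+\tilde\zeta-M\mu,\qquad r\mu=(M^\top\vt-b+\tilde\xi)_+
\end{equation}
with some error vectors $\tilde\zeta,\tilde\xi$.

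Suppose $q>0$. Let $\mu_i^\pm$ be $m^{-0.6}/q$ times the multipliers of fold $i$, and let $\psi$ be $m^{-0.6}$ times the multiplier of the link. The equations in \eqref{eq:sys} for fold $i$ and for $g_i$ are exactly \eqref{eq:foldeq} for the ratios $x_{i-1}/q$ and $x_i/q$, with
\begin{equation}\label{eq:dict}
\begin{gathered}
\rho=rm^{1.2},\qquad F_i=\mu_{i+1}^+-\mu_{i+1}^-\ \ (i<k),\qquad F_k=-\psi/q,\\
|e^\pm|\le m^{0.6}\|\tilde\xi\|_\infty/q,\qquad|e^0|\le\|\tilde\zeta\|_\infty/q .
\end{gathered}
\end{equation}
From now on, sweeps and \eqref{eq:fold} refer to the ratios $x_i/q$.

\paragraph{The reference path.}
Let $(\bar\vt,\bar\mu)$ solve \eqref{eq:sys} with no errors and with only the clock and the folds. Equivalently, $\bar\vt$ minimizes
$$\mathcal J(\vt)=\tfrac12\|\vt\|^2-t(h_0+h_1)+\frac1{2r}\sum_{\text{clock, folds}}(M_j^\top\vt-b_j)_+^2 .$$
Extend $\bar\mu$ by zeros. This path is continuous in $t$ and does not depend on $A$. A bar marks any quantity evaluated on it.

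\begin{lem}\label{lem:ref}
On $[t_0,t_L]$ we have $\bar q\asymp\|\bar\vt\|\asymp\sqrt t$, with constants independent of $\Theta$. Each $[t_{l-1},t_l]$ is a $0$-sweep, \eqref{eq:fold} holds for all $i$, and $\|\bar\mu\|_1\lesssim m^{1.12}$. Every coordinate of $M^\top\bar\vt-b$ is at least $-o(1)$, and those of the link and the load are at most $m^3\eps$.
\end{lem}
\begin{proof}
Let $\vt^*$ have coordinates $p_0^*,p_1^*$ and zeros elsewhere. It minimizes the $1$-strongly convex function $\frac12\|\vt\|^2-t\sum_a\Phi_a(p_a)$; call the minimum $\mathcal J^*$. We have
$$-th_a+\frac{m^{-0.2}}{2r}(h_a-\Phi_a(p_a))_+^2\ge-t\Phi_a(p_a)-\tfrac12rm^{0.2}t^2,$$
so $\mathcal J(\vt)\ge\mathcal J^*+\frac12\|\vt-\vt^*\|^2-o(1)$. Now take $p_a=p_a^*$, $h_a=\Phi_a(p_a^*)$, $g_{k+1}=0$, $\hat u=0$, and choose $g_i$ so that $x_i=|x_0|$ for $1\le i\le k$. This point pays no penalty, and its value is at most $\mathcal J^*+C\log^2m+Cc_3^2t$. For small $c_3$ we conclude that $\|\bar\vt-\vt^*\|\le\sqrt t/100$. This gives the orders of $\bar q$ and $\|\bar\vt\|$, and $|\bar x_0|\le2\bar q$. It also gives the $0$-sweeps, because at $\vt^*(t_l)$ the ratio $x_0/q$ alternates between $\pm6/5$.

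Here $F_k=0$, so Lemma~\ref{lem:fold} applies successively for $i=k,\dots,1$. It gives \eqref{eq:fold}, and hence $|\bar x_i|\le3\bar q$. It also shows that the fold multipliers sum to $O(km^{0.6}\bar q)=O(m^{1.12})$. The clock multipliers for $a$ sum to $m^{0.1}(t-\bar h_a)$, which is positive and $O(m^{1.12})$. Positivity implies $\bar h_a\ge\Phi_a(\bar p_a)\ge0$. So every clock slack is $O(m^{-0.09})$. The slacks of the folds and the link are $O(m^{-0.6}\bar q)=o(1)$. Finally, $g_{k+1}$ and $\hat u$ vanish on the reference path, and $\bar x_k\ge-2\ell_k\bar q$. Thus the link coordinate is at most $2\ell_k\bar q\le m^3\eps$, and the load coordinates have absolute value $O(m^{3/2}\bar\nu)\le m^3\eps$.
\end{proof}

\paragraph{The matrix.}
The $n-d$ rows in which $H$ will vanish add roughly $\varsigma^2I$ to $X^\top X$, where $\varsigma^2=\tau^2(n-d)\le\sigma^2$. We subtract this term in advance. Index $\R^{J+1}$ by $0,\dots,J$ and let
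$$\bc=(1,\one-b),\qquad Q=\frac{\bc\bc^\top}m+r\,\mathrm{diag}(0,1,\dots,1),\qquad T=(Q-\varsigma^2I)^{1/2}.$$
For $x=(x_0,x')$ we have $|x_0|\le|\bc^\top x|+C\sqrt m\|x'\|$. Hence $Q\succeq\frac{cr}mI$, and for large $D$ we get $Q/2\preceq T^2\preceq Q$. It follows that
\begin{equation}\label{eq:T}
\|T^{-1}\bc\|^2\le2m,\qquad\|T^{-1}(0,\mu)\|^2\le2\|\mu\|^2/r,\qquad\|T(e_j-\bc_je_0)\|^2\le r .
\end{equation}
One block of the instance consists of the square matrix and the vector
$$H_*=\begin{pmatrix}T&0\\(0\ \ M)&m^{-1}I\end{pmatrix},\qquad y_*=\begin{pmatrix}m^{-0.8}\,T^{-1}\bc\\ \hat y\end{pmatrix}.$$
The last group of columns, the \emph{padding} columns, only serves to make $H_*$ invertible. Let $H_1$ be the $d\times d$ block diagonal matrix made of $B$ copies of $H_*$ followed by an identity matrix. Let $y_1\in\R^d$ consist of $B$ copies of $y_*$ followed by zeros. Obtain $H$ and $y$ by appending $n-d$ zero rows. Then $\|H\|\le C$ and $\|H_1^{-1}\|\le\poly$. Here and below, $\poly$ denotes $m^{O(1)}$ with an exponent that does not depend on $D$.

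\section{Coupling the two paths}\label{sec:couple}
Split $G$ into its first $d$ rows $G_1$ and the remaining rows $G_2$, and let $W=G_2^\top G_2-\varsigma^2I$. In this section $\theta$ denotes the first $d$ coordinates of the residual. The Lasso path of $X=H+G$ satisfies
$$\theta=ty_1-H_1\beta+\zeta,\quad z=H_1^\top\theta-\varsigma^2\beta+\xi,\qquad\text{where}\quad\zeta=-G_1\beta,\quad\xi=G_1^\top\theta-W\beta .$$
Within one block, let a prime mark the first $J+1$ coordinates. Write $\beta'=(\beta_0,\mu)$, $\theta=(\theta',\vt)$ and $\zeta=(\zeta',\tilde\zeta)$. If the padding coefficients of the block vanish, then the first equation of \eqref{eq:sys} holds, and
\begin{equation}\label{eq:z}
z'=\Big(tm^{-0.8}-\frac{\bc^\top\beta'}m\Big)\bc+(0,\,M^\top\vt-r\mu)+T\zeta'+\xi' .
\end{equation}
If also $\beta_0>0$, then $z_0=1$. For $1\le j\le J$, equation \eqref{eq:z} then reads
\begin{equation}\label{eq:xi}
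z_j=1+(M^\top\vt-b+\tilde\xi)_j-r\mu_j,\qquad\tilde\xi_j=\xi_j-\bc_j\xi_0+(e_j-\bc_je_0)^\top T\zeta' .
\end{equation}
If in addition all these $z_j$ exceed $-1$, Lemma~\ref{lem:kkt} gives the second equation of \eqref{eq:sys}.

We verify these three conditions by comparison with the reference path. Let $\bar\beta$ equal $(\bar\beta_0,\bar\mu,0)$ in every block and vanish elsewhere, with $\bar\beta_0$ defined by $\bc^\top\bar\beta'=m^{0.2}t-m$. Put
$$\bar\theta=ty_1-H_1\bar\beta,\qquad\bar z=H_1^\top\bar\theta-\varsigma^2\bar\beta,\qquad\bar\zeta=-G_1\bar\beta,\qquad\bar\xi=G_1^\top\bar\theta .$$
The vectors $\bar\beta$ and $\bar\theta$ do not depend on $A$. By Lemma~\ref{lem:ref}, $\bar\beta_0\ge1$ and $\|\bar\beta'\|\lesssim m^{1.22}$. In each block $\bar\theta=(\bar\theta',\bar\vt)$, where $T\bar\theta'=\bc-r(0,\bar\mu)+\varsigma^2\bar\beta'$. By \eqref{eq:T}, $\|\bar\theta'\|\lesssim\sqrt m$, so each block of $\bar\theta$ has norm $\asymp\sqrt t$.

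Formula \eqref{eq:z} without its last two terms gives $\bar z_0=1$ and $\bar z_j=1+(M^\top\bar\vt-b)_j-r\bar\mu_j\ge1-o(1)$. On the padding columns $\bar z=\bar\vt/m=o(1)$, and outside the blocks $\bar z=0$. By Lemma~\ref{lem:ref}, $\bar z$ is within $m^3\eps$, in every coordinate, of an element of $\partial\|\bar\beta\|_1$.

Let $\Xi=(\beta,\theta,z,\zeta/\eps,\xi/\eps)$, and define $\bar\Xi$ in the same way.

\begin{lem}[Coupling]\label{lem:couple}
Let $D$ be a large enough constant. Fix a block and an interval $I=[t',t'']\subseteq[t_0,t_L]$ of length at most $m^{2-D}$. With probability $1-o(1)$, the restrictions to this block satisfy
$$\|\Xi(t)-\bar\Xi(t)\|\le m^{-D-1}\ \text{ for }t\in\{t',t''\},\qquad\|\Xi(t)-\bar\Xi(t')\|\le r\ \text{ for all }t\in I .$$
\end{lem}
\begin{proof}
Write $\|x\|_B=\|x\|/\sqrt B$. With probability $1-o(1)$ we have $\|A\|\le12$, $\|G_1\|\lesssim\eps\sqrt m$ and $\|W\|\lesssim\sigma\eps\sqrt m$. On this event $1/\alpha\le\poly$. Moreover $X^\top(ty-X\bar\beta)$ is within $\poly\cdot\eps$ of $\bar z$, and hence of $\partial\|\bar\beta\|_1$, in the norm $\|\cdot\|_B$.

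The Lasso objective is $\alpha^2$-strongly convex. Therefore $\|\beta-\bar\beta\|_B\le\poly\cdot\eps$ and $\|d\beta/dt\|_B\le\|X^\top y\|_B/\alpha^2\le\poly$. Substituting into the definitions of the other components, and using $\eps\le\sigma$, gives
$$\|\Xi(t)-\bar\Xi(t)\|_B\le\poly\cdot m^{-2D},\qquad\int_I\|d\Xi/dt\|_B\,dt\le\poly\cdot m^{-D}.$$
The average over blocks of the norms of the restrictions of $x$ is at most $\|x\|_B$. The blocks are exchangeable, and the event above is invariant under permuting them. By Markov's inequality, with probability $1-o(1)$ the given block satisfies the first bound at $t'$ and $t''$, and the second bound, each multiplied by $m$. For large $D$ this implies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $i_0=\lceil D\log_2m\rceil$. Then $i_0<k$, because $2^{-k}\lesssim m^{1-2D}$. By Lemma~\ref{lem:ref}, the interval $[t_0,t_L]$ splits into $L2^{i_0}$ deterministic $i_0$-sweeps of the reference path. At least half of them have length at most $m^{2-D}$; call these \emph{windows}. Fix a window $I=[t',t'']$ and a block. Below, barred quantities are evaluated at $t'$ and restricted to this block.

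\emph{The noise in a window.} The coordinates of $\bar\xi$ are independent centered Gaussians with a common standard deviation $\asymp\eps\sqrt{t'}$. Choose $\Theta$ so that this deviation is at most $s_1\bar\nu/2$. The coordinates of $\bar\zeta$ are centered Gaussians with standard deviation $O(\eps m^{1.22})=O(m^{0.72}\bar\nu)$. So the event
$$\mathcal F=\big\{|\bar\xi_0|\le\bar\nu/2,\ \ \|\bar\zeta\|_\infty\le m^{0.8}\bar\nu\big\}$$
has probability at least $1/2$. On $\mathcal F$, put $\nu_I=\bar\nu+\bar\xi_0$. Let $\chi$ be the load part of $\bar\xi/\nu_I$, and let $\zeta^u$ be the part of $\bar\zeta$ in the coordinates $\hat u$. Let $f_0$ be the component of $(c_1m^{3/2}\bar\nu e_2+\zeta^u)/\nu_I$ orthogonal to $e_1$.

The vector $\bar\beta$ vanishes on all load columns. Hence $(\bar\xi_0,\bar\zeta)$, the load part of $\bar\xi$, and $A$ are mutually independent. Conditionally on any value of $(\bar\xi_0,\bar\zeta)$ in $\mathcal F$, the triple $(A,\chi,f_0)$ therefore satisfies the hypotheses of Lemma~\ref{lem:load}, with an absolute constant $s_0$.

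Let $\mathcal G$ be the part of $\mathcal F$ on which $\|A\|\le12$, $\|\bar\xi\|_\infty\le m^{0.01}\bar\nu$, and the conclusions of Lemmas~\ref{lem:load}(a) and~\ref{lem:couple} hold. Then $\Pr[\mathcal F\setminus\mathcal G]=o(1)$. Since $\mathcal N\le m^{3/2}$,
\begin{equation}\label{eq:N}
\E[\mathcal N\one_{\mathcal G}]\gtrsim m^{3/2}.
\end{equation}

\emph{The load.} Assume $\mathcal G$. By Lemma~\ref{lem:couple}, throughout $I$ the padding columns have $|z_j|<1$, the coefficient $\beta_0$ is positive, and $z_j>-1$ for $1\le j\le J$. So \eqref{eq:sys} holds on $I$. By \eqref{eq:T} and \eqref{eq:xi},
$$\tilde\xi_j=\bar\xi_j-\bc_j\bar\xi_0+O(m^{-48}\bar\nu),\qquad\|\zeta-\bar\zeta\|\le r\eps,\qquad\nu=\bar\nu+O(r\eps).$$
Divide the equations in \eqref{eq:sys} for $\hat u$ and for the load by $\nu_I$. They say that $u/\nu_I$, together with the load multipliers divided by $\nu_I$, is a soft projection of
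$$f_0+\phi(t)e_1,\qquad\text{where}\quad\phi(t)=\big(\sqrt m\,\psi(t)+\zeta^u_1\big)/\nu_I .$$
The equations for $g_{k+1}$ and for the link combine to give
\begin{equation}\label{eq:link}
(1+\rho)\psi=\big(-x_k-\sqrt m\,u_1+O(m^{0.8}\bar\nu)\big)_+ .
\end{equation}

\emph{The folds.} For fixed $\chi'$, the map $f'\mapsto u$ in \eqref{eq:soft} is the proximal map of a convex function, and hence monotone. Compare $u$ with the soft projection obtained by setting $\psi$ to zero and keeping the errors fixed. Since $\psi\ge0$, Lemma~\ref{lem:load}(a) gives $u_1\ge-201\sqrt m\,\nu_I$. By the choice of $k$ we have $\ell_kq\ge9000m\nu$. So \eqref{eq:link} yields $\psi\le(-x_k+\ell_kq/8)_+$, and the pair $(x_k/q,-\psi/q)$ is $k$-regular.

The errors in \eqref{eq:dict} are $O(m^{0.8}\eps)$, whereas $\eta\ell_k\gtrsim m^{0.99}\eps$. Lemma~\ref{lem:fold} thus applies for $i=k,\dots,1$, and \eqref{eq:fold} holds throughout $I$. At the endpoints of $I$, the ratio $x_{i_0}/q$ differs from its reference value by $O(km^{-D-1})$. This is less than the margin $\eta\ell_{i_0}/2$. So $I$ is also an $i_0$-sweep of the true path, and it splits into $2^{k-i_0}$ intervals that are $k$-sweeps.

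\emph{Counting.} From $x_k\ge-2\ell_kq$ we get $\psi=O(m\nu)$, so $\|f_0+\phi e_1\|\le m^2$ on $I$. Lemma~\ref{lem:load}(a) now gives $|u_1|\le201\sqrt m\,\nu_I$. By \eqref{eq:link}, $\psi=0$ at one endpoint of each $k$-sweep and $\psi\ge\ell_kq/2$ at the other. During each $k$-sweep, the continuous function $\phi$ therefore covers $[R,2R+1]$, where $R=\|f_0\|\le m^{3/2}$.

By averaging, some translate of $\mathbb Z$ has at least $\mathcal N$ points in the set defining $\mathcal N$. Follow the $k$-sweep from the endpoint with $\psi=0$, and mark the first time that $\phi$ reaches each point of this translate in $[R,2R+1]$. We obtain at least $\mathcal N$ closed intervals with disjoint interiors, on each of which the support of the block changes.

By Lemma~\ref{lem:rice}, each such interval contains a kink, and different blocks give different kinks. A kink lies in at most two intervals of the same block. Hence
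$$|\cP|\ge Y:=2^{k-i_0-1}\sum_{\text{blocks, windows}}\mathcal N\one_{\mathcal G}.$$
We always have $Y\le BL2^km^{3/2}$, and \eqref{eq:N} gives
$$\E Y\gtrsim BL2^km^{3/2}\asymp\frac{B\sqrt m\,\log m}\eps\asymp\frac{\sqrt d\,\log m}\tau .$$
So $Y\ge\frac12\E Y$ with probability at least $c$. Finally, fix a value of $A$ for which the conditional probability of this event is at least $c$. It satisfies $\|A\|\le12$, since otherwise $Y=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:up} and~\ref{thm:low}}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:up}]
We bound the integral in Lemma~\ref{lem:rice} using Lemma~\ref{lem:rate}. Since $\sqrt d\le1/\tau$, parts (a) and (d) show that the ranges $t\le\sqrt d$ and $t\ge d^5$ contribute $O(\sqrt d/\tau)$. It remains to treat $[\sqrt d,d^5]$.

If $n\ge d+8$, part (b) bounds this contribution by a constant times
$$\frac{\sqrt{\kappa d}}\tau\min\{\log d,\ 1+\log(\kappa/\sigma)\}.$$
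If $n<d+8$, then $\kappa\ge d/8$, and the bound $O(\tau^{-1}d\log d)$ from part (c) suffices. If $\sigma\le d^{-5}$, then $d^5\le1/\tau$, and part (a) gives $O(\tau^{-1}\sqrt d\log d)$. In each case, substitute $\sqrt d/\tau=\sqrt{nd}/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $m_0=\min\{d,1/\sigma\}$, $m=\lfloor m_0^{1/(3D)}\rfloor$ and $c_0=1/(400D)$. Let $C\ge1$ be the bound on $\|H\|$ in Lemma~\ref{lem:hard}. If $m_0$ is large in terms of $K$, then by \eqref{eq:range} that lemma applies with $C\sigma$ in place of $\sigma$. Dividing the resulting data matrix by $C$ gives an instance of Assumption~\ref{ass}. It has the required number of segments, because $\log m\asymp\log m_0$.

If $m_0$ is bounded in terms of $K$, then so is $n/(d\sigma)$, by \eqref{eq:range}. It then suffices to find $d$ kinks. Take $H=0$. Almost surely the least squares solution has no zero coordinate, so every variable enters the path. By Lemma~\ref{lem:rice} they enter at different times.
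\end{proof}

\section{Conclusions}
Under \eqref{eq:range}, and if $n\ge2d$ or $\sigma\le d^{-5}$, the smoothed complexity of the Lasso has exact order $\frac{\sqrt{nd}}\sigma\log(2\min\{d,1/\sigma\})$.

Three questions remain open. For nearly square matrices with $\sigma>d^{-5}$, our bounds differ by the factor $\sqrt\kappa$ and by the $\kappa$ inside the logarithm. The lower bound does not cover constant $\sigma$ with $n/d\to\infty$, which violates \eqref{eq:range}. Finally, the factor $1/\delta$ in Theorem~\ref{thm:up} comes from Markov's inequality, and we do not claim that it is optimal.

\end{document}
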